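\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcounter{letter}
\newenvironment{alist}{\begin{list}{(\alph{letter})}{\usecounter{letter}}}{\end{list}}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Kos}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\dg}{\check{\mathfrak{g}}}
\newcommand{\dG}{\check{G}}
\DeclareMathOperator{\Rep}{Rep}
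\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Small Roots of Unity]{Tilting Modules at Small Roots of Unity and Modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transparent objects in the semisimplified category of
tilting modules for every simple Lie algebra at every root of unity,
with no lower bound on the order. They are the representations of the
reductive centralizer of an explicit nilpotent element, and modulo them
the category is always finite. We deduce exactly when the category is
finite, when it is modular, and when it has a modularization. Earlier
results in general type assume that the open Weyl alcove contains a
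weight, which is the case of a regular nilpotent element.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Reshetikhin and Turaev \cite{RT} obtained three-manifold invariants from
quantum $\mathfrak{sl}_2$ by discarding modules of quantum dimension
zero. For a general simple Lie algebra $\lieg$ one follows Andersen and
Paradowski \cite{An92,AP} and divides the category of tilting modules by
its negligible morphisms. The result is a semisimple ribbon category
$\Cat$. To extract a TQFT from it one must know its \emph{transparent}
objects, those whose double braiding with every object is trivial, and
one must know that $\Cat$ is finite modulo these.

Sawin \cite{Sa} settled this in all types and for roots of unity of
either parity, subject to one restriction. Let $\ell$ be the order of
$q^2$, let $D$ be the ratio of the squared root lengths, and let $h$ and
$\check h$ be the Coxeter and dual Coxeter numbers. The open Weyl alcove
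has to contain a weight, which means that
\begin{equation}\label{large}
\ell\ge D\check h\ \text{ if } D\mid\ell,\qquad
\ell\ge h\ \text{ if } D\nmid\ell .
\end{equation}
Then the weights in the alcove index the simple objects, and the
transparent simple objects come from symmetries of the alcove.

When \eqref{large} fails, $\Cat$ is still defined and nonzero, but it
can be infinite. Brundan, Entova-Aizenbud, Etingof and Ostrik
\cite{BEEO} describe the semisimplification for $GL_n$, and Bodish and
Tubbenhauer \cite{BT} treat orthogonal groups in positive
characteristic. Both use tools special to those groups. Negron \cite{Ne1}
allows all roots of unity, but studies modularity before
semisimplification. Coulembier, Etingof and Ostrik \cite{CEO} and Ostrik
and Utiralova \cite{OU} attach nonsemisimple quotients of the tilting
category to nilpotent orbits, within the range \eqref{large}.

Here we remove the restriction. Quantum Frobenius provides a group $\dG$,
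of the type dual to $\lieg$ if $D\mid\ell$ and of the type of $\lieg$
otherwise. By Arakawa \cite{Ar}, there is a nilpotent orbit $\Orb_\ell$
in its Lie algebra with closure
\begin{equation}\label{orbit}
\overline{\Orb}_\ell=
\begin{cases}
\{y\in\dg : \pi_s(y)^{2\ell/D}=0\} & \text{if } D\mid\ell,\\
\{y\in\dg : (\ad y)^{2\ell}=0\} & \text{if } D\nmid\ell.
\end{cases}
\end{equation}
Here $\pi_s$ is the representation whose highest weight is the highest
short root (the adjoint representation if $D=1$). We prove that \emph{the
transparent objects of $\Cat$ are the representations of the reductive
centralizer in $\dG$ of an element of $\Orb_\ell$, and that $\Cat$ is
finite modulo them.} The orbit is regular exactly in the range
\eqref{large}. The centralizer is then the center of $\dG$, which
accounts for the symmetries of the alcove. Below that range $\Cat$ is
finite exactly when $\Orb_\ell$ is distinguished, and it is modular for
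an explicit list of parameters in types $D$ and $E$.

Section 1 collects standard facts. Section 2 extends semisimplification
to the derived category and applies it to Frobenius twists. This gives a
subgroup of $\dG$, a cocharacter, and a nilpotent element $e$ which
measures the obstruction to deforming $q$. Minimal tilting complexes are
studied by Gruber \cite{Gr}, and the obstruction class is Eisenbud's
operator \cite{Ei}. Reading a nilpotent element off a tensor derivation
goes back to Ginzburg \cite{Gi} and to Bezrukavnikov's work on cells
\cite{Be}, where reductive centralizers also arise. We use neither cells
nor the tilting character formula, whose usual proof restricts $\ell$.

Section 3 proves the finiteness statement and relates dual Weyl modules
to the Springer fiber of $e$. Section 4 expresses the degree of a certain
subgroup of the centralizer of $e$ as a limit of sums of squared quantum
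dimensions.

Section 5 shows that this subgroup has finite index and that
$e\in\Orb_\ell$. The main device, division of the double braiding by the
deformation parameter, is modeled on De Concini, Kac and Procesi
\cite{DKP}. Section 6 shows that the index is one. Section 7 states the
main theorem and its consequences for modularity.

Table~\ref{table} lists the orbits in exceptional type. The information
in it is taken from \cite{Ar,CM}.

\begin{table}[ht]
\caption{The orbits $\Orb_\ell$ that are neither zero ($\ell=1$) nor
regular, each preceded by its values of $\ell$. A dagger marks those that
are not even; they all have connected centralizer in the adjoint group.
For distinguished orbits the reductive centralizer in the adjoint group
is given in brackets.}\label{table}
\small
\begin{tabular}{|c|p{10.8cm}|}
\hline
$G_2$ & 2: $\tilde A_1^\dagger$; \ 3: $A_1^\dagger$; \
4, 5, 6, 9: $G_2(a_1)\,[S_3]$\\ \hline
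$F_4$ & 2: $A_1^\dagger$; \ 3: $(\tilde A_2+A_1)^\dagger$; \
4: $(A_2+\tilde A_1)^\dagger$; \ 5, 6: $F_4(a_3)\,[S_4]$; \ 8: $B_3$; \
7, 10: $F_4(a_2)\,[S_2]$; \ 9, 11, 12, 14, 16: $F_4(a_1)\,[S_2]$\\ \hline
$E_6$ & 2: $3A_1^\dagger$; \ 3: $(2A_2+A_1)^\dagger$; \ 4: $D_4(a_1)$; \
5: $(A_4+A_1)^\dagger$; \ 6, 7: $E_6(a_3)\,[S_2]$; \ 8: $D_5$; \
9--11: $E_6(a_1)\,[1]$\\ \hline
$E_7$ & 2: $4A_1^\dagger$; \ 3: $(2A_2+A_1)^\dagger$; \ 4: $A_3+A_2+A_1$; \
5: $A_4+A_2$; \ 6: $E_7(a_5)\,[S_3]$; \ 7: $A_6$; \ 8: $E_7(a_4)\,[S_2]$; \
9: $E_6(a_1)$; \ 10, 11: $E_7(a_3)\,[S_2]$; \ 12, 13: $E_7(a_2)\,[1]$; \
14--17: $E_7(a_1)\,[1]$\\ \hline
$E_8$ & 2: $4A_1^\dagger$; \ 3: $(2A_2+2A_1)^\dagger$; \ 4: $2A_3^\dagger$; \
5: $(A_4+A_3)^\dagger$; \ 6: $E_8(a_7)\,[S_5]$; \ 7: $(A_6+A_1)^\dagger$; \
8: $A_7^\dagger$; \ 9: $E_8(b_6)\,[S_3]$; \ 10, 11: $E_8(a_6)\,[S_3]$; \
12, 13: $E_8(a_5)\,[S_2]$; \ 14: $E_8(b_4)\,[S_2]$; \
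15--17: $E_8(a_4)\,[S_2]$; \ 18, 19: $E_8(a_3)\,[S_2]$; \
20--23: $E_8(a_2)\,[1]$; \ 24--29: $E_8(a_1)\,[1]$\\ \hline
\end{tabular}
\end{table}

\section{Quantum Groups and the Dual Group}

We work over $\CC$ and mostly keep the notation of \cite{Sa}. Thus
$\lieg$ has rank $r$, roots $\Phi$, simple roots $\alpha_i$, fundamental
weights $\lambda_i$ and Weyl group $\Weyl$. The weight, root and coroot
lattices are $\Lambda$, $\Lambda_r$ and $\check\Lambda_r$, and short roots
have $\br{\alpha,\alpha}=2$. Let $L$ be the least positive integer with
$L\br{\Lambda,\Lambda}\subset\ZZ$. Fix any $l\ge1$ and a primitive $lL$th
root of unity $s$, and put $q=s^L$ and
$q^{\br{\lambda,\mu}}=s^{L\br{\lambda,\mu}}$. Let $\ell_\alpha$ be the
order of $q^{\br{\alpha,\alpha}}$, and $\ell_i=\ell_{\alpha_i}$. We use
the norm $|\mu|=\sum_{\alpha>0}|\br{\mu,\check\alpha}|$. Put
$$X=\{\mu\in\Lambda: q^{2\br{\mu,\lambda}}=1\text{ for all }
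\lambda\in\Lambda\}=\Lambda\cap\tfrac l2\check\Lambda_r .$$
Expanding in simple roots shows that $X_r:=X\cap\Lambda_r$ has the basis
$\ell_i\alpha_i$. Let $\dG$ be the connected semisimple group with roots
$\ell_\alpha\alpha$ and character lattice $X$. The character
$\mu\mapsto q^{\br{\mu,\mu}}=\pm1$ of $X/X_r$ is a central element
$z\in\dG$. We write $\Rep(\dG,z)$ for $\Rep\dG$ with the symmetry in which
$z$ gives the parity.

Let $\A$ be the ribbon category of finite-dimensional $\Lambda$-graded
modules over Lusztig's divided power quantum group. It has simple, dual
Weyl and indecomposable tilting modules $L(\lambda)$, $\nabla(\lambda)$
and $T(\lambda)$, for $\lambda\in\Lambda^+$. Let $\chi_\lambda$ be the
Weyl character, defined for all $\lambda\in\Lambda$. Let $\T$ be the
category of tilting modules, $\Cat$ its quotient by negligible morphisms,
and $\Z\subset\Cat$ the subcategory of transparent objects. The following
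facts hold at all roots of unity.

\begin{alist}
\item $\A$ is a highest weight category with a duality fixing simple and
tilting modules. Dual Weyl filtrations are preserved by tensor products
and by restriction to Levi subalgebras \cite{An03,Ka,Lu,Pa}. Hence the
Cartan product $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ is
onto, and $K^b(\T)\to\D:=D^b(\A)$ is a monoidal equivalence. Each
$\nabla(\lambda)$ has a finite left resolution by tilting modules, in which
$T(\lambda)$ occurs once.

\item Over $R=\CC[[\hbar]]$, with $q$ replaced by $qe^\hbar$, all Weyl,
dual Weyl and tilting modules lift to $R$-free modules. Morphisms of
tilting modules lift too.

\item Put $\sigma=\sum(\ell_i-1)\lambda_i$. Then $\nabla(\sigma)$ is simple,
and $L(\mu)\otimes\nabla(\sigma)\cong\nabla(\sigma+\mu)$ for dominant
$\mu\in X$, by the Steinberg decomposition \cite{Ne2}.

\item Quantum Frobenius is a fully faithful braided functor
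$\Fr\colon\Rep(\dG,z)\to\A$. It preserves characters and simple modules,
and its values are transparent. After twisting by a bicharacter $\kappa$
of $\Lambda$, the forgetful functor of $\A$ restricts to that of
$\Rep\dG$ as a monoidal functor. See \cite[Ch.~33, 35]{Lu} and \cite{Ne1}.
(Negron states this for the part on which $z=1$. In general the
$R$-matrix acts on these modules by its diagonal factor
$q^{\br{\mu,\nu}}$. One chooses $\kappa$ so that its skew-symmetrization on
$X$ is the ratio of this factor to the Koszul sign.) We always use this
forgetful functor, so algebras in $\Rep\dG$ keep their underlying rings.

\item Let $\LL$ be the span of all matrix coefficients. It is a module
for the quantum group of $\lieg\oplus\lieg$, receiving maps from the
$M^*\boxtimes M$, and morphisms $M'\boxtimes M\to\LL[k]$ in the derived
category are morphisms $M'\to M^*[k]$. Let $\LL_n$ come from the modules
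whose weights have norm at most $n$. Then $\LL_n$ lifts to $R$, and by
\cite[Ch.~29]{Lu}, with $\nu^*=-w_0\nu$,
\begin{equation}\label{PW}
\LL_n/\LL_{n-1}\cong\bigoplus_{\nu\in\Lambda^+,\ |\nu|=n}
\nabla(\nu^*)\boxtimes\nabla(\nu).
\end{equation}
\end{alist}

Encircling a highest weight module of weight $\lambda$ by a module $M$
gives the value of the character of $M$ at $q^{2(\lambda+\rho)}$. The
generalized eigenspaces of these operators split $\A$ into
\emph{classes}, indexed by the orbit of $\lambda+\rho$ under
$\Weyl\ltimes X$. We call the class of $\lambda=0$ \emph{principal}.
Tensoring with a transparent object, in $\A$ or in $\Cat$, preserves each
class.

For $x\in\Lambda$ put
$$\Phi_x=\{\alpha\in\Phi:\ \ell_\alpha\mid\br{x,\check\alpha}\},\qquad
\Pi_x(y)=\prod_{\alpha\in\Phi_x^+}\br{y,\check\alpha}.$$
The stabilizer of the coset $x+X$ in $\Weyl$ is the Weyl group of
$\Phi_x$. Indeed $wx-x\in X$ implies $wx-x\in X_r$, and point stabilizers
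in the affine Weyl group $\Weyl\ltimes X_r$ are generated by reflections.

\begin{lemma}\label{poly}
Let $\beta$ be a linear functional on the character ring with
$\beta(\Fr V\otimes M)=\dim V\cdot\beta(M)$. On $x+X$ the function
$y\mapsto\beta(\chi_{y-\rho})$ is a polynomial divisible by $\Pi_x$. For
$\beta=\qdim$ it is a nonzero constant multiple of $\Pi_x$ if
$|\Phi_x|=|\Phi_\rho|$, and is zero otherwise.
\end{lemma}

\begin{proof}
By Brauer's formula the function defines a functional on
$\CC[X]\otimes_{\CC[X]^\Weyl}\CC$. This finite-dimensional algebra is
supported at the identity of the torus, so the function is a polynomial.
It alternates under the Weyl group of $\Phi_x$, so $\Pi_x$ divides it.
In the Weyl formula for the quantum dimension at $qe^\hbar$, with $y$
regular, the numerator vanishes to order $|\Phi_x^+|$ and the denominator
to order $|\Phi_\rho^+|$. If these agree, the limit has absolute value a
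nonzero constant times $|\Pi_x(y)|$. Otherwise the limit, being finite,
is zero.
\end{proof}

\section{Complexes of Tilting Modules}

Apply $\T\to\Cat$ to a complex of tilting modules and take cohomology.
This defines a homological, braided monoidal functor
$\Sigma=\bigoplus_i\Sigma^i$ from $\D$ to graded objects of $\Cat$. We
extend it by direct limits to bounded complexes of locally finite
modules. By (a), it takes modules with a dual Weyl filtration into
degrees $\le0$.

The symmetric category $\Z$ has moderate growth. By Deligne's theorem
\cite{De} it is $\Rep(F,\zeta)$ for an affine supergroup $F$ with parity
element $\zeta$, and fiber functors are unique up to isomorphism. The
twist is a central element $\theta\in F$, and the quantum dimension on
$\Z$ is the ordinary trace of $\delta=\zeta\theta$.

Let $\varphi(M)$ be the largest summand of $\Sigma(M)$ lying in $\Z$,
regarded as a graded $F$-module. The functor $\varphi$ is homological and
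lax monoidal, and it commutes with duals. Since $\Sigma\Fr V$ is
transparent, $\varphi\Fr$ is a fiber functor. So we may identify
\begin{equation}\label{linear}
\varphi(\Fr V\otimes M)=V\otimes\varphi(M).
\end{equation}
The action of $F$ and the grading then give commuting homomorphisms
$$\iota\colon F\to\dG,\qquad \gamma\colon\CC^\times\to\dG .$$
Let $H$ be the image of $\iota$ and $\Gamma$ its kernel. Write $V_i$ for
the weight spaces of $\gamma$. The twist on $L(\mu)$, $\mu\in X$, is
$q^{\br{\mu,\mu+2\rho}}=q^{\br{\mu,\mu}}$. Comparing twists and parities
gives
\begin{equation}\label{signs}
\iota(\theta)=z,\qquad \iota(\zeta)=z\gamma(-1),\qquad
\iota(\delta)=\gamma(-1).
\end{equation}
We count vectors of $\varphi^i(M)$ with the \emph{sign} $(-1)^i\delta$,
and write $\tau(M)$ for the signed dimension of $\varphi(M)$. It depends
only on the character of $M$. By \eqref{signs} the factor $V$ in
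\eqref{linear} has sign $+1$, so Lemma~\ref{poly} applies to $\tau$.

\begin{lemma}\label{center}
The group $H$ contains the center of $\dG$, and $V_i\cong V_{-i}$ as
$H$-modules for each $V\in\Rep\dG$.
\end{lemma}

\begin{proof}
A character of $X/X_r$ extends to $\Lambda/\Lambda_r$. It therefore comes
from a tensor automorphism of the identity functor of $\A$, and so from
an element of $F$. The duality of (a) fixes $\Fr V$ and every tilting
module. So the minimal tilting complex of $\Fr V$ has isomorphic terms in
degrees $i$ and $-i$.
\end{proof}

Given a complex $C$ of tilting modules, lift its terms and its
differential to $R$, and write $\tilde d^2=\hbar\tilde\eta$. Reduction
modulo $\hbar$ gives a chain map $\eta_C\colon C\to C[2]$.

\begin{lemma}\label{eta}
This defines a natural transformation on $\D$ with
$\eta_{M\otimes N}=\eta_M\otimes1+1\otimes\eta_N$. If $M$ is regarded as a
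complex over $R$ killed by $\hbar$, there is a triangle
$$M\otimes^{\mathbf L}_R\CC\longrightarrow M
\xrightarrow{\ \pm\eta_M\ }M[2].$$
In particular $\eta_M=0$ if $M$ lifts to an $R$-free module.
\end{lemma}

\begin{proof}
If $\tilde f$ lifts a chain map $f$, then
$(\tilde d\tilde f-\tilde f\tilde d)/\hbar$ gives a homotopy between
$\eta f$ and $f\eta$. Squaring $\tilde d\otimes1+1\otimes\tilde d$ gives
the product rule. The complex $\tilde C\oplus\tilde C[1]$ with
differential
$\left(\begin{smallmatrix}\tilde d&\hbar\\-\tilde\eta&-\tilde d
\end{smallmatrix}\right)$
is an $R$-free resolution of $C$, and its reduction gives the triangle.
A lift of $M$ splits the first map.
\end{proof}

Thus $\varphi(\eta_{\Fr V})$ is a tensor derivation of the fiber functor
of $\dG$. It is the action of an element
$$e\in\dg_2,$$
which is nilpotent because its weight is nonzero. Let $\dG_e$ be its
centralizer and $\B_e$ its Springer fiber. Put $b=\dim\B_e$ and
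$d=\dim\dG_e=r+2b$.

We will need a variant for a set $I$ of simple roots. The
$\Lambda$-graded modules of the corresponding Levi subalgebra have their
own functor $\Sigma_I$, and their Frobenius functor is defined on the Levi
subgroup $\dG_I\subset\dG$. The summands of the objects $\Sigma_I\Fr V$
generate the representation category of a subgroup $H_I\subset\dG_I$. As
above we obtain $\gamma_I$ and $e_I$. The proof of Lemma~\ref{center}
shows that $H_I$ contains the center of $\dG_I$. It also contains its
parity element $z\gamma_I(-1)$, and hence $\gamma_I(-1)$. For $M\in\D$,
let $\varphi_I(M)$ be the part of $\Sigma_I$ of the restriction of $M$ that
lies in $\Rep H_I$, with sign $(-1)^i\gamma_I(-1)$ in degree $i$. This
functor is homological and satisfies \eqref{linear}.

\emph{From now on $\psi$ denotes either $\varphi$ or a functor
$\varphi_I$ for which $e_I$ is conjugate to $e$.} In the second case we
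alter the identification \eqref{linear} by an element of $\dG$ so that
$e_I=e$. We write $\tau_\psi$ for the signed dimension of $\psi$.

\section{Finiteness and the Springer Fiber}

\begin{lemma}\label{syzygy}
Let $S$ be a finitely generated, connected graded commutative algebra
with an action of $\dG$. Let $M$ be a finitely generated graded
$\Fr S$-module whose graded pieces lie in $\A$. Then $\psi(M)$ is a
finitely generated $S$-module. Moreover there is $N\in\A$ such that each
simple summand of $\Sigma(M)$ occurs in $\Sigma(\Fr V\otimes N)$ for some
$V$.
\end{lemma}

\begin{proof}
We may take $S=\Sym(V')$ with $V'$ a finite-dimensional graded
$\dG$-module. Resolve $M$ by modules $\Fr S\otimes N_j$, with $N_j$ a
graded object of $\A$. By Hilbert's syzygy theorem, the kernel reached
after $\dim V'$ steps is free over $S$. Filter it by the submodules
generated in degrees $\le k$. The quotients again have the form
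$\Fr S\otimes N_j$. So $M$ is built from finitely many such modules. Both
claims now follow from the long exact sequences and \eqref{linear}, since
$S$ is noetherian.
\end{proof}

Give $\M=\bigoplus_{\lambda\in\Lambda^+}\nabla(\lambda)$ the Cartan
product, normalized by $\kappa$. It has the subalgebra
$\bigoplus_{\mu\in X\cap\Lambda^+}L(\mu)=\Fr S$, where now $S$ is the
multihomogeneous coordinate ring of the flag variety of $\dG$.

\begin{proposition}\label{springer}
The $S$-modules $\M$ and $\psi(\M)$ are finitely generated. For each
coset of $X$, the corresponding part of $\psi(\M)$ defines a coherent
sheaf supported on $\B_e$. Moreover
$$\dim\psi(\nabla(\nu))=O(|\nu|^b).$$
\end{proposition}

\begin{proof}
Let $\M'$ be the sum of the $\nabla(\sigma+\lambda)$ for
$\lambda\in\Lambda^+$. By (a) and (c),
$$L(\mu)\cdot\nabla(\sigma+\lambda)
=L(\mu)\cdot\nabla(\sigma)\cdot\nabla(\lambda)=\nabla(\sigma+\lambda+\mu).$$
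Since $\Lambda^+$ is a finite union of translates of $X\cap\Lambda^+$, the
module $\M'$ is finitely generated. Right multiplication gives an
$S$-linear map $\M\to\M'\otimes\nabla(\sigma)^*$. It is injective, because
it is nonzero on the simple socle of each $\nabla(\lambda)$. So $\M$ is
finitely generated, and Lemma~\ref{syzygy} applies.

The multiplication maps commute with $\eta$, which vanishes on dual Weyl
modules. By the product rule, $e\cdot f$ annihilates $\psi(\M)$ for each
$f\in S$. This gives the support. Finally, filter $\psi(\M)$ with
quotients that are shifts of multigraded domains $S/\mathfrak p$. Each is
a multihomogeneous coordinate ring of a subvariety of the $e$-fixed locus
in a partial flag variety. That locus is an image of $\B_e$, so it has
dimension at most $b$. The estimate follows.
\end{proof}

\begin{proposition}\label{finite}
There is $N\in\A$ such that every simple object of $\Cat$ occurs in some
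$\Sigma(\Fr V\otimes N)$. The group $\Gamma$ is finite, and $F$ is an
ordinary reductive group. A simple object of $\Cat$ is transparent if and
only if it lies in the principal class.
\end{proposition}

\begin{proof}
The image of $T(\lambda)$ occurs in $\Sigma\nabla(\lambda)$, so the first
claim is Lemma~\ref{syzygy} for $\M$. It shows that $\CC[\Gamma]$ is
spanned by the matrix coefficients of $\varphi(N)$. Hence $\Gamma$ is a
finite supergroup. Its identity component is unipotent and normal in $F$,
and so is trivial because $\Z$ is semisimple. Thus $F$ is a finite
extension of $H$.

Transparent objects are clearly principal. For the converse let $\Cat'$
be the de-equivariantization of $\Cat$ by
$\Rep(F/\br{\zeta,\delta})$, that is, the category of finitely generated
modules over its regular algebra \cite{Br,Mu00}. It is a semisimple
ribbon category, and it is finite by the first claim. A simple object of
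$\Cat$ becomes a multiple of the sum over an $F$-orbit of simple objects
of $\Cat'$. So $\Omega=\sum_Y\qdim(Y)\,Y$, summed over the simple objects
of $\Cat'$, is a linear combination of objects coming from $\Cat$.
Encircling by $\Omega$ therefore acts on a principal object by
$\qdim\Omega>0$. But it kills every simple object of $\Cat'$ that is not
transparent \cite{Br,Mu03}. As $\Cat\to\Cat'$ is faithful, we are done.
\end{proof}

In particular $\varphi$ vanishes off the principal class, and
$\tau=\qdim$ on that class.

\section{Growth of the Coordinate Algebra}

Put $\OO=\CC[\dG]$. The matrix coefficients of Frobenius twists form a
copy of $\OO$ in $\LL$, which acts on $\LL$ by multiplication. Put
$\OO_n=\OO\cap\LL_n$. For a closed subvariety $Y\subset\dG$ of pure
dimension $d$, let $\CC[Y]_n$ be the image of $\OO_n$ in $\CC[Y]$ and
define
$$\deg Y=\lim_{n\to\infty}n^{-d}\dim\CC[Y]_n .$$
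This is positive, additive over components, and invariant under
translation.

The preceding constructions apply to $\lieg\oplus\lieg$ and give a
homological functor $\varphi\otimes\psi$. Put
$B^\psi=(\varphi\otimes\psi)(\LL)$ and $B=B^\varphi$.

\begin{proposition}\label{growth}
The $\OO$-module $\LL$ is finitely generated and projective. The
$\OO$-module $B^\psi$ is finitely generated and supported on $\dG_e$. If
$m_\psi(Y)$ is its signed length at the generic point of a component $Y$
of $\dG_e$, then
\begin{equation}\label{growthformula}
\lim_{n\to\infty}n^{-d}\sum_{\nu\in\Lambda^+,\ |\nu|\le n}
\tau(\chi_\nu)\,\tau_\psi(\chi_\nu)
=\deg(\dG_e^\circ)\sum_Y m_\psi(Y).
\end{equation}
\end{proposition}

\begin{proof}
Under \eqref{PW}, $\operatorname{gr}\OO$ acts on $\operatorname{gr}\LL$
by the Cartan product in each factor, as one sees on extremal matrix
coefficients. So these are the invariants of a torus in $S\otimes S$ and
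in $\M\otimes\M$. By Proposition~\ref{springer}, $\operatorname{gr}\LL$ is
finitely generated. Hence $\bigoplus_n\LL_n$ is finitely generated over
the Rees algebra $\bigoplus_n\OO_n$, and $\LL$ is finitely generated over
$\OO$.

For $i>0$ the module $\Ext^i_\OO(\LL,\OO)$ is torsion. It can be computed
from a resolution by modules $\OO\otimes N_j$, so it carries an action of
the quantum group of $\lieg\oplus\lieg$. Its annihilator is therefore a
nonzero translation-invariant ideal of $\OO$. So the module vanishes and
$\LL$ is projective.

Put $B_n=(\varphi\otimes\psi)(\LL_n)$. By Lemma~\ref{syzygy},
$\bigoplus_n B_n$ is finitely generated over the Rees algebra. Hence
$B^\psi=\varinjlim B_n$ is finitely generated, and the images of the $B_n$
form a good filtration of it. The operator $\eta$ vanishes on $\LL_n$. On
$\OO$ it acts by the vector field of conjugation by $e$, whose zero set is
$\dG_e$. The product rule gives the claim about the support. By
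additivity of multiplicities, the signed dimension of the image of $B_n$
is $n^d$ times the right side of \eqref{growthformula}, up to $o(n^d)$.

By finite generation there is a fixed $k$ such that $B_n\to B^\psi$ and
$B_n\to B_{n+k}$ have the same kernel. This kernel is a quotient of
$(\varphi\otimes\psi)(\LL_{n+k}/\LL_n)$. By \eqref{PW} and
Proposition~\ref{springer} its dimension is $O(n^{r-1+2b})=O(n^{d-1})$.
Finally, by \eqref{PW} the signed dimension of $B_n$ is the sum on the
left of \eqref{growthformula}.
\end{proof}

\begin{proposition}\label{hopf}
$B$ is the coordinate ring of an algebraic supergroup $\GG$, and its
$\OO$-module structure comes from a homomorphism $\GG\to\dG$. It lies in
degrees $\le0$, with $B^0=\CC[F]$. The image $K$ of $\GG$ lies in $\dG_e$,
and the centralizer of $\gamma$ in $K$ is $H$.
\end{proposition}

\begin{proof}
Like any homological functor, $\varphi^0$ is a filtered colimit of
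representable functors $\Hom_\D(C_i,-)$. Then $(\varphi\otimes\varphi)^0$
is the colimit of the $\Hom(C_i\boxtimes C_j,-)$. Indeed both are
homological, and they agree on external products by the K\"unneth
formula. By (e),
$$B^{-k}=\varinjlim_{i,j}\Hom(C_i,C_j^*[-k])
=\varinjlim_j\varphi^k(C_j)^*.$$
By Yoneda's lemma the dual of this space consists of the natural
transformations $\varphi^0\to\varphi^k$. In other words, the maps
$M^*\boxtimes M\to\LL$ identify $B$ with the coalgebra of matrix
coefficients of $\varphi$.

The objects $M$ with $\Sigma(M)$ transparent form a rigid monoidal
subcategory of $\D$. It contains the principal class, so restricting
$\varphi$ to it does not change the coalgebra. On this subcategory
$\varphi$ is a braided monoidal functor to super vector spaces. So $B$ is
a supercommutative Hopf algebra, by the usual Tannakian construction.
Restriction along $\Fr$ gives $\GG\to\dG$. By Proposition~\ref{growth},
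$\GG$ is of finite type and $K\subset\dG_e$.

For a complex $C$ of tilting modules, the map $C^{\ge0}\to C$ is onto on
$\varphi^0$, and $C^{\ge0}\to C^0$ is injective on $\varphi^0$. So a
transformation $\varphi^0\to\varphi^k$ vanishes if $k<0$. For $k=0$ it is
the same thing as an endomorphism of $\varphi|_\T$. Since $\T\to\Cat$ is
full, this gives $B^0=\CC[F]$. Hence $\CC[K]\subset B$ lies in degrees
$\le0$, with degree zero part $\CC[H]$. This proves the last claim.
\end{proof}

\section{The Nilpotent Orbit}

In this section we regard $\LL$ as an ind-object of $\A$, by replacing
$M^*\boxtimes M$ with $M^*\otimes M$. It is then a Hopf algebra in $\A$,
with counit $\varepsilon$ and a Hopf pairing $\omega$ given by the double
braiding \cite{Ly}. The same holds over $R$. The Frobenius twist of
$\OO$, with the conjugation action, is a central Hopf subalgebra, and
$\omega=\varepsilon\otimes\varepsilon$ on $\OO\otimes\LL$ and on
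$\LL\otimes\OO$. The action of $\OO$ differs from the earlier one only by
a bicharacter on weights, so $\LL$ is still flat over $\OO$.

By \eqref{PW} and (a), $\varphi(\LL_n)$ lies in degrees $\le0$. Let
$\LL^{\mathrm{pr}}$ be the span of the matrix coefficients of the
principal class. It is an $\OO$-module summand of $\LL$, and
$\varphi(\LL^{\mathrm{pr}})=B$ by Proposition~\ref{finite}. Let $\OO^+$ be
the ideal of the identity. Fix a $\dG$-stable complement $V$ of
$(\OO^+)^2$ in $\OO^+$, and identify $V$ with $\dg$ by the Killing form.

\begin{proposition}\label{lie}
The cocharacter $\gamma$ comes from an $\mathfrak{sl}_2$-triple through
$e$, and $K$ contains $\dG_e^\circ$.
\end{proposition}

\begin{proof}
Choose $n$ with $V\subset\LL_n$. Let $\tilde\LL_n$ be the lift to $R$, let
$\tilde V\subset\tilde\LL_n$ be the preimage of $V$, and put
$P=\tilde V/\hbar\tilde V$. The pairing
$(\omega-\varepsilon\otimes\varepsilon)/\hbar$ is integral when its first
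argument lies in $\tilde V$, and reduces to a morphism
$$p\colon P\otimes\LL\to\CC.$$
On lifts of elements of $\OO$ the same expression gives a pairing $\bar p$
on $\OO\otimes\OO$ that is independent of the lifts. On $P\otimes\OO$ the
pairing $p$ is the pullback of $\bar p$ along $P\to V$.

The Hopf pairing identities show that $\bar p$ is a derivation at the
identity in each variable. It is invariant, so it is a multiple of the
form dual to the Killing form. To see that the multiple is not zero, take
a dominant $\mu\ne0$ in $X$. The diagonal matrix coefficient of a highest
weight vector $v$ of the Weyl module of weight $\mu$ reduces to an
element of $\OO$, and likewise for the dual module. The double braiding
acts on $v\otimes v$ by $e^{2\hbar\br{\mu,\mu}}$. So $\bar p$ takes the
value $2\br{\mu,\mu}\neq0$.

The resolution $0\to\hbar\tilde\LL_n\to\tilde V\to V\to0$ gives a triangle
$$P\longrightarrow V\otimes^{\mathbf L}_R\CC\longrightarrow\LL_n[1].$$
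Let $a\in\dg_j=\varphi^j(V)$, with $j\ge0$ and $[e,a]=0$. By
Lemma~\ref{eta}, $a$ lifts to $\varphi^j(V\otimes^{\mathbf L}_R\CC)$. Since
$\varphi^{j+1}(\LL_n)=0$, it lifts further to $\varphi^j(P)$. Pairing with
this lift by $p$ gives a functional on $B$. Its pullback to $\OO$ is a
nonzero multiple of the derivative along $a$ at the identity. So that
derivative kills the ideal of $K$, which means $a\in\Lie K$. For $j=0$,
Proposition~\ref{hopf} gives $a\in\Lie H$.

By the graded Jacobson--Morozov theorem there is a triple $(e,h_e,f)$
with $h_e\in\dg_0$. The element $u=d\gamma(1)-h_e$ has degree zero and
commutes with $e$, so $u\in\Lie H$. It is orthogonal to $d\gamma(1)$ for
the Killing form, because $\dg_i\cong\dg_{-i}$ as $H$-modules. It is also
orthogonal to $h_e=[e,f]$. So $u$ is isotropic. Being semisimple with
integer eigenvalues, it is zero. Consequently the whole centralizer of
$e$ in $\dg$ lies in degrees $\ge0$, and so in $\Lie K$.
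\end{proof}

\begin{proposition}\label{noodd}
The kernel of $\GG\to K$ is $\Gamma$.
\end{proposition}

\begin{proof}
The kernel has coordinate ring $\bar B=B/\OO^+B$, whose degree zero part
is $\CC[\Gamma]$. We must show that $\bar B$ vanishes in negative
degrees.

The quotient $\bar\LL=\LL/\OO^+\LL$ is a finite-dimensional Hopf algebra
in $\A$. The dual of such a Hopf algebra is isomorphic, as an object, to
its tensor product with an invertible object \cite{Ly,Ta}. Invertible
objects of $\A$ are trivial, so $\bar\LL\cong\bar\LL^*$.

The subspace $V\subset\OO$ defines an equivariant map $\dG\to\dg$ with
the identity as an isolated reduced zero. Choose an invariant function
$f$ that equals $1$ at the identity and vanishes at the other zeros. By
flatness, the Koszul complex
$$\Kos={\textstyle\bigwedge^\bullet}V\otimes\LL[f^{-1}]$$
resolves $\bar\LL$. Filter it by exterior degree and apply $\varphi$. An
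element of $V_i$ contributes $i-1$ to the total degree, and
$\varphi(\LL)$ lies in degrees $\le0$. So $\varphi(\bar\LL)$ vanishes above
degree
$$c=\sum_{i\ge1}(i-1)\dim\dg_i .$$
By self-duality it also vanishes below degree $-c$.

Now take the summand of $\Kos$ given by $\LL^{\mathrm{pr}}$. The first page
of its spectral sequence is the Koszul complex
$\bigwedge^\bullet V\otimes B[f^{-1}]$. By equivariance, the map $\dG\to\dg$
takes $K$ into the centralizer of $e$, which is $\Lie K$. So
$V'=(\Lie K)^\perp$ maps to zero in $B$. A graded complement of $V'$ cuts
out the reduced identity point in $K[f^{-1}]$. Since $B$ is flat over its
Hopf subalgebra $\CC[K]$ \cite{Ma}, the second page is
$\bigwedge^\bullet V'\otimes\bar B$.

All later differentials vanish. Indeed, for $w\in V'$ the element
$w\otimes1$ maps to zero in $\varphi(\LL)$, so it lifts to a class
$y_w\in\varphi(\Kos_{\le1})$. As $\Kos$ is a filtered differential graded
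algebra, we can form $y_{w_1}\cdots y_{w_j}x\in\varphi(\Kos_{\le j})$ for
$x\in B$. Its projection to our summand lifts
$w_1\wedge\dots\wedge w_j\otimes x$. So the second page is spanned by
permanent cycles.

Finally $V'=[e,\dg]$, whose part of degree $i\le0$ has dimension
$\dim\dg_{i-2}$. The lowest total degree in $\bigwedge^\bullet V'$ is
therefore
$$\sum_{i\le0}(i-1)\dim\dg_{i-2}=-c .$$
An element of $\bar B$ of negative degree would give a class in
$\varphi(\bar\LL)$ below degree $-c$, which is impossible.
\end{proof}

To identify $e$ we use three known results. Regard $\rho$ as a regular
weight of $\dg$. Its integral roots are the $\ell_\alpha\alpha$ with
$\alpha\in\Phi_\rho$.
\begin{itemize}
\item The polynomials $\mu\mapsto\int_Yc_1(\mu)^b$, for $Y$ a component of
$\B_e$, span an irreducible $\Weyl$-module. It is the Springer
representation of the orbit of $e$, and it determines the orbit
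\cite{HS}.
\item The associated variety of a primitive ideal is the closure of the
orbit whose Springer representation is generated by its Goldie rank
polynomial \cite{Jo}. For the maximal ideal of $U(\dg)$ with infinitesimal
character $\rho$, that polynomial is a multiple of $\Pi_\rho$.
\item The associated variety of this maximal ideal is
$\overline{\Orb}_\ell$ \cite{AvEM}.
\end{itemize}
See also \cite{SYZ} for the relation of such orbits to cells.

\begin{theorem}\label{theorbit}
The map $\iota$ is injective, $b=|\Phi_\rho^+|$, and $e\in\Orb_\ell$.
Moreover
\begin{equation}\label{degK}
\deg K=\lim_{n\to\infty}n^{-d}\sum_{\nu\in\Lambda^+,\ |\nu|\le n}
\tau(\chi_\nu)^2 .
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{noodd}, $\GG$ is an ordinary group and $B$ is locally
free of rank $|\Gamma|$ over $\CC[K]$. The ring $B$ is generated by
$\CC[F]$ and $\OO$, on both of which the sign is $+1$. So
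\eqref{growthformula} says that the limit in \eqref{degK} is
$|\Gamma|\deg K$. This is positive by Proposition~\ref{lie}.

On the other hand, Lemma~\ref{poly} gives
\begin{equation}\label{tau}
\tau(\chi_\mu)=\Pi_\rho(\rho+\mu)/\Pi_\rho(\rho)\qquad(\mu\in X).
\end{equation}
So the sum in \eqref{degK} grows like $n^{r+2|\Phi_\rho^+|}$. Hence
$b=|\Phi_\rho^+|$.

Let $g\in\Gamma$. The signed trace of $g$ on $\varphi(M)$ satisfies the
hypothesis of Lemma~\ref{poly}. On $\rho+X$ it gives a polynomial that is
divisible by $\Pi_\rho$ and, by Proposition~\ref{springer}, has degree at
most $b$. It equals $1$ on the trivial module, so it agrees with
\eqref{tau}. Thus $g\delta$ and $\delta$ have the same trace in every
representation of $F$. Since $g$ has finite order and $\delta$ is central,
$g=1$.

By Proposition~\ref{springer}, \eqref{tau} is the difference of the
Hilbert polynomials of two sheaves supported on $\B_e$. Its part of
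degree $b$ is a nonzero multiple of $\Pi_\rho$. So $\Pi_\rho$ generates
the Springer representation of $e$, and the results just quoted give
$e\in\Orb_\ell$.
\end{proof}

\section{The Component Group}

\begin{theorem}\label{components}
$K=\dG_e$.
\end{theorem}

We first treat even $e$, and then reduce to that case. Suppose $e$ is
even, and conjugate so that $\gamma$ is dominant. Its centralizer is the
Levi subgroup $\dG_J$, where $J$ is the set of nodes labeled $0$ in the
weighted Dynkin diagram. The other nodes are labeled $2$, and
$\dim\dG_J=d$.

\begin{lemma}\label{degenerate}
If $e$ is even, then $\deg\dG_e\le\deg\dG_J$.
\end{lemma}

\begin{proof}
Let $Q\supset\dG_e$ be the parabolic subgroup defined by $\gamma$, with
nilradical $\mathfrak u$. In $Q\times\CC$ consider the locus
$$\Ad_g(e+th_e)-(e+th_e)=0 .$$
The left side lies in $\mathfrak u$, so each component has dimension at
least $d+1$. The fiber over $t=0$ is $\dG_e$, of dimension $d$. It
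therefore lies in the closure of the other fibers. These are conjugates of
$\dG_J$, because $e+th_e$ is $Q$-conjugate to $th_e$ for $t\ne0$. The
elements of $\OO_n$ vanishing on the fiber over $t\neq0$ form a subspace
of codimension $\dim\CC[\dG_J]_n$. The limit of these subspaces as
$t\to0$ vanishes on $\dG_e$.
\end{proof}

\begin{lemma}\label{weight}
If $e$ is even and
$y=\sum_{i\notin J}\lambda_i+\sum_{j\in J}\ell_j\lambda_j$, then $\Phi_y$ is
the root system spanned by $J$.
\end{lemma}

\begin{proof}
The $\ell_j\lambda_j$ are fundamental weights of $\dg$, so $\Phi_y=\Phi_x$
for $x=\sum_{i\notin J}\lambda_i$. It suffices to show that
$\br{x,\check\alpha}<\ell_\alpha$ for all $\alpha>0$.

Suppose $D\mid\ell$. The root $\ell\check\alpha$ of $\dg$ has
$\gamma$-weight $2\br{x,\check\alpha}$. If $\check\alpha$ is short,
\eqref{orbit} gives $\br{x,\check\alpha}<\ell/D=\ell_\alpha$. Any other
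coroot is a sum of two short ones, and has $\ell_\alpha=\ell\ge2\ell/D$.

Suppose $D\nmid\ell$. Let $a$ and $a'$ be the sums, over $i\notin J$, of
the coefficients of the highest root and of the highest coroot. Then
\eqref{orbit} says $a<\ell$, and we need $a'<\ell$. The two lists of
coefficients are $(1,2,\dots,2)$ and $(2,\dots,2,1)$, in one order or the
other, in types $B$ and $C$. They are $(2,3,4,2)$ and $(2,4,3,2)$ for
$F_4$, and $(3,2)$ and $(2,3)$ for $G_2$. So either $a'\le a$, or
$a'=a+1$ and $D\mid a'$. In both cases $a'<\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components} for even $e$]
Put $\chi=\chi_{y-\rho}$ and $k=\tau(\chi\chi^*)\in\ZZ$. For $\mu\in X$ let
$\dim_J(\mu)=\Pi_y(y+\mu)/\Pi_y(y)$, which is the Weyl dimension
polynomial of $\dG_J$. We have $|\Phi_y^+|=b=|\Phi_\rho^+|$. So
Lemma~\ref{poly} and the bound in Proposition~\ref{springer} give
$\qdim\chi\ne0$ and
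$$\qdim(\chi_{y+\mu-\rho})=\qdim(\chi)\dim_J(\mu),\qquad
\tau(\chi_{y+\mu-\rho}\,\chi^*)=k\dim_J(\mu).$$
We evaluate
$$A_n=\sum_{\nu\in\Lambda^+,\ |\nu|\le n}
\tau(\chi_\nu\chi^*)\qdim(\chi_\nu)$$
in two ways.

If $Y$ and $Y'$ are simple in $\Cat$ and $Y\otimes Y'^*$ has a transparent
summand, then they lie in the same class. So only the $\nu$ in the class
of $\chi$ contribute. The stabilizer of $y+X$ is the Weyl group of $J$.
These $\nu$ therefore correspond bijectively to the $J$-dominant
$\mu\in X$, by $\nu+\rho\in\Weyl(y+\mu)$, and $|\nu|-|\mu|$ is bounded.
Hence
$$A_n=k\qdim(\chi)\sum_{\mu\ J\text{-dominant},\ |\mu|\le n}
\dim_J(\mu)^2+O(n^{d-1}).$$
The last sum is at least $\dim\CC[\dG_J]_n$, by the Peter--Weyl theorem
for $\dG_J$.

Next, the coefficient of $\chi_{\nu'}$ in $\chi_\nu\chi^*$ equals that of
$\chi_\nu$ in $\chi_{\nu'}\chi$. It is bounded, and vanishes unless
$|\nu-\nu'|$ is bounded. Replacing the condition $|\nu|\le n$ by
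$|\nu'|\le n$ thus changes $A_n$ by $O(n^{r-1+2b})$. So
$$A_n=\qdim(\chi)\sum_{|\nu'|\le n}\tau(\chi_{\nu'})^2+O(n^{d-1}).$$

Compare the two expressions using \eqref{degK}. We find that $k$ is
positive, hence $k\ge1$, and that $\deg K\ge k\deg\dG_J$.
Lemma~\ref{degenerate} now gives $\deg K\ge\deg\dG_e$. Since $K$ is a
union of components of $\dG_e$, the two are equal.
\end{proof}

\begin{lemma}\label{levi}
If $e_I=e$ and $H_I$ meets every component of $\dG_e$, then $K=\dG_e$.
\end{lemma}

\begin{proof}
Take $\psi=\varphi_I$. On $\rho+X$ the functional $\tau_\psi$ gives a
polynomial of degree at most $b$ that is divisible by $\Pi_\rho$. It
equals $1$ on the trivial module. So $\tau_\psi=\tau$ on the principal
class. By \eqref{growthformula} and \eqref{degK},
$\sum_Ym_\psi(Y)=|\pi_0K|$. The module $B^\psi$ is equivariant under
translation by $H_I$, so the integer $m_\psi(Y)$ does not depend on $Y$.
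Thus $|\pi_0\dG_e|$ divides $|\pi_0K|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{components} in general]
Suppose $e$ is not even. In type $A$, and by Table~\ref{table} in the
exceptional types, $\dG_e$ is connected modulo the center of $\dG$. Then
Lemma~\ref{center} and Proposition~\ref{lie} suffice.

Let $\dg$ be $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and let $m$ be the
value of $\ell_i$ at the nodes $\epsilon_i-\epsilon_{i+1}$. The
representation in \eqref{orbit} is, up to a trivial summand, the vector
representation, its symmetric square or its exterior square. In the first
two cases \eqref{orbit} says that all Jordan blocks have size at most
$m$. In the third it also allows one block of size $m+1$. The Jordan type
of $e$ is the largest orthogonal or symplectic partition allowed.

Consider the block sizes that must occur with even multiplicity, namely
even sizes for $\mathfrak{so}_N$ and odd sizes for $\mathfrak{sp}_N$. A pair
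$(a,a)$ of such blocks with $a<m$ could be replaced by $(a+1,a-1)$. So
they all have size $m$. Say there are $2k$ of them. The remaining blocks
have sizes of a single parity, and they form the largest partition of
$N-2km$ that is allowed.

Let $\dG_I$ have Lie algebra $\mathfrak{gl}_m^{\,k}\oplus\dg'$, where
$\dg'$ is the orthogonal or symplectic algebra of size $N-2km$. The
modules of the Levi subalgebra with weights in its root lattice form the
product of the corresponding categories for its simple factors. So $e_I$,
and the image of $H_I$ in the adjoint group of $\dG_I$, can be computed
factor by factor. By Theorem~\ref{theorbit}, $e_I$ is regular in each
$\mathfrak{gl}_m$ and has the remaining Jordan blocks in $\dg'$. Thus
$e_I$ is conjugate to $e$, and it is even in each factor. Recall that
$H_I$ contains the center of $\dG_I$. By the even case, $H_I$ is the whole
reductive centralizer of $e_I$ in $\dG_I$.

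In $SO_N$ or $Sp_N$, the reductive centralizer of $e$ is the product of
the connected group $Sp_{2k}$ with the reductive centralizer for $\dg'$.
So $H_I$ meets every component of $\dG_e$, and Lemma~\ref{levi} applies.
\end{proof}

\section{Transparent Objects and Modularity}

\begin{theorem}\label{main}
Let $\lieg$ be any simple Lie algebra and $q$ any root of unity. Let
$F\subset\dG$ be the centralizer of an $\mathfrak{sl}_2$-triple through an
element of $\Orb_\ell$, and let $\gamma$ be the cocharacter of the triple.
\begin{alist}
\item The transparent objects of $\Cat$ form the symmetric category
$\Rep(F,z\gamma(-1))$. On it the twist is $z$ and the quantum dimension
is the trace of $\gamma(-1)$.
\item A module $T(\lambda)$ of nonzero quantum dimension is transparent in
$\Cat$ if and only if $\lambda+\rho\in\Weyl\rho+X$.
\item There is an object $Y$ of $\Cat$ such that every simple object is a
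summand of the product of $Y$ with a transparent object.
\end{alist}
\end{theorem}

\begin{proof}
By Theorem~\ref{theorbit}, $e\in\Orb_\ell$ and $\iota$ is an isomorphism
onto $H$. By Proposition~\ref{hopf} and Theorem~\ref{components}, $H$ is
the centralizer of $\gamma$ in $\dG_e$. By Proposition~\ref{lie} this is
the centralizer of a triple. Now use \eqref{signs} and
Proposition~\ref{finite}.
\end{proof}

\begin{theorem}\label{modular}
With the same notation:
\begin{alist}
\item $\Cat$ has finitely many simple objects if and only if $\Orb_\ell$
is distinguished.
\item $\Cat$ has a modularization, that is, a dominant ribbon functor to
a modular category, if and only if $z=\gamma(-1)=1$. If $2D\mid l$, this
says exactly that $\Orb_\ell$ is even. If $\gamma(-1)=1\ne z$, then $\Cat$
has a spin modular quotient.
\item In the range \eqref{large}, $\Cat$ is modular if and only if
$X=X_r$. Outside that range it is modular in exactly the following cases:
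$$\begin{array}{ll}
D_n\ (n\ge4): & l\text{ even, and either }n<\ell\le2n-3
\text{ or }\ell=n\text{ is even};\\
E_6: & 9\le\ell\le11;\\
E_7: & l\text{ even and }12\le\ell\le17;\\
E_8: & 20\le\ell\le29.
\end{array}$$
When $\Cat$ is modular, its simple objects correspond to the orbits of
$\Weyl\ltimes X$ on the $x\in\Lambda$ with $|\Phi_x|=|\Phi_\rho|$.
\end{alist}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{main}, $\Cat$ is finite exactly when $F$ is finite.

(b) A modularization sends transparent objects to multiples of the unit.
So they must have trivial twist and positive dimension, which forces
$z=\gamma(-1)=1$. Conversely, the finite category $\Cat'$ in the proof of
Proposition~\ref{finite} has as its transparent objects the
representations of the group generated by $z$ and $\gamma(-1)$. If this
group is trivial, $\Cat'$ is modular \cite{Br}. If $\gamma(-1)=1\neq z$,
there is one nontrivial transparent simple object, of dimension $1$ and
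twist $-1$. This is the spin modular case. When $2D\mid l$ we have
$X=X_r$. Then $z=1$, and $\gamma(-1)=1$ means that the orbit is even.

(c) The category is modular exactly when $F=1$. This requires $X=X_r$,
and that the reductive centralizer in the adjoint group be trivial. By
\cite{CM}, the orbits with the latter property are the regular ones, those
of type $D_n$ with two Jordan blocks of distinct odd sizes, and
$E_6(a_1)$, $E_7(a_1)$, $E_7(a_2)$, $E_8(a_1)$ and $E_8(a_2)$. In type $D_n$,
the orbit $\Orb_\ell$ has this form exactly when the odd one of $\ell$ and
$\ell+1$ exceeds $n$. The exceptional cases are read from
Table~\ref{table}. For simply laced $\lieg$, we have $X=X_r$ unless $l$ is
odd and $\Lambda/\Lambda_r$ has even order. This gives the list.

By Lemma~\ref{poly}, a class contains a tilting module of nonzero quantum
dimension exactly when $|\Phi_x|=|\Phi_\rho|$. Two simple objects in one
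class have proportional rows in the $S$-matrix. In the modular case they
are therefore equal.
\end{proof}

\begin{remark}
In the range \eqref{large} every transparent simple object is invertible.
Below it this fails even when $\Cat$ is finite. The group $F$ is $S_3$ for
$G_2$ at $\ell=4$, it is $S_4$ for $F_4$ at $\ell=5$, and it is $S_5$ for
$E_8$ at $\ell=6$. The first of these parallels the M\"uger center
$\Rep S_3$ found in \cite{OU} for a nonsemisimple category of type $G_2$
at $\ell=7$.
\end{remark}

\begin{remark}
For $E_8$ at $\ell=29$ the simple objects correspond to the weights of
the closed alcove lying on exactly one wall. This gives a modular
category of rank $44$. The same weights index a factor of the $S$-matrix
of the subregular $W$-algebras in \cite{AvE}, which suggests a relation
between the two categories. We do not prove such a relation, nor do we
list the highest weights of the tilting modules that survive in $\Cat$.
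\end{remark}

\end{document}
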